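# The low-temperature WCA melting line beyond effective hard-sphere diameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** By reading the pair Boltzmann factor as a distribution of hard-sphere diameters, we derive the exact second-order term of the low-temperature melting pressure of the Weeks-Chandler-Andersen (WCA) system. The term is the variance of the diameter times a universal constant $K$, which is fixed by the contact slopes of the radial distribution functions of the coexisting hard-sphere phases. The underlying expansion is proved at all activities, including phase transitions. Its application to melting assumes only that hard spheres have an ordinary two-phase coexistence. We also prove that the WCA and harmonic-repulsive melting pressures agree up to relative errors of order $T^2$ when compared at equal variance. Standard hard-sphere approximations give $K\approx96$. This reduces the error of the best previous closed-form prediction from 0.66% to 0.06% at $k_BT=0.02\varepsilon$.

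## I. INTRODUCTION

Steeply repulsive particles are usually described by assigning them an effective hard-sphere (HS) diameter. The best-known criteria are those of Barker and Henderson (BH) [1] and of Andersen, Weeks, and Chandler (AWC) [2]. Melting is a demanding test of such a mapping, because a small error in the free energy is amplified by the inverse of the small volume change.

Attia, Dyre, and Pedersen [3] carried out this test for the WCA system. With $\tau\equiv\sqrt{k_BT/\varepsilon}$, they found that both criteria give the coexistence pressure

$$p\simeq p_\bullet\left(1+\frac{\sqrt\pi}{4}\tau\right),\tag{1}$$

where $p_\bullet$ is the HS limit. Their simulations confirmed the coefficient to about 1%. They also noted, without finding an explanation, that Eq. (1) works better than the theories from which it is derived. Dyre and Pedersen [4] later obtained a formula from isomorph theory with $3\sqrt\pi/8$ in place of $\sqrt\pi/4$, which is better at high temperatures and worse at low ones. For harmonic repulsions they determined the $\tau^2$ term by an empirical fit. Pedersen [5] extended the leading correction to generalized Hertzian spheres.

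This paper determines the next term of Eq. (1). The closest earlier work is the blip-function expansion [2], its second-order form due to Verlet and Weis [6], and its use for crystals [7,8]. Within a single phase these theories formally contain the free-energy correction found below. What is added here is a proof that remains valid at a phase transition, the resulting closed expression for the melting line, and a law of corresponding states that holds to one order higher.

Section II introduces the systems and the notation. Section III derives the expansion of the pressure, and Sec. IV applies it to melting. The predictions are compared with published data in Sec. V, and Sec. VI gives an outlook. No new simulations are reported.

## II. THE WCA SYSTEM AND ITS DISTRIBUTION OF DIAMETERS

### A. The WCA and harmonic-repulsive systems

The WCA pair potential can be written

$$v(r)=\varepsilon\left[(r_c/r)^6-1\right]^2\quad\text{for } r\le r_c=2^{1/6}\sigma,\tag{2}$$

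and it vanishes beyond $r_c$. For any repulsive potential the Boltzmann factor $e(r)=\exp(-v(r)/k_BT)$ increases to unity. It is therefore the cumulative distribution function of a random diameter $D$. We define

$$d=\overline D=\int_0^\infty[1-e(r)]\,dr,\qquad s^2=\overline{(D/d-1)^2}.\tag{3}$$

The mean $d$ is the BH diameter, and $s^2$ is the softness parameter of Verlet and Weis [6].

Let $X>0$ have probability density $2X\exp(-X^2)$. Then $D$ is obtained by solving $v(D)=k_BTX^2$, which for the WCA system gives $D=r_c(1+\tau X)^{-1/6}$. Taylor's formula and $\overline{X^k}=\Gamma(1+k/2)$ yield

$$\left(\frac{r_c}{d}\right)^3=1+\frac{\sqrt\pi}{4}\tau+\frac{\pi-7}{24}\tau^2+O(\tau^3),\qquad s^2=\frac{4-\pi}{144}\tau^2+O(\tau^3).\tag{4}$$

For the harmonic-repulsive potential, $v=\varepsilon(1-r/\sigma)^2$ for $r<\sigma$, we write $\tau_h$ for $\sqrt{k_BT/\varepsilon}$. Here $D=\sigma\max(0,1-\tau_hX)$. Up to exponentially small terms,

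$$d=\sigma\left(1-\frac{\sqrt\pi}{2}\tau_h\right),\qquad s=\frac{\sqrt{1-\pi/4}\;\tau_h}{1-\sqrt\pi\,\tau_h/2}.\tag{5}$$

In both systems $D$ is linear in $X$ to leading order. If $\gamma$ is the skewness of $X$, both therefore satisfy

$$\overline{(D/d-1)^3}=-\gamma s^3+O(s^4),\qquad\overline{(D/d-1)^4}=O(s^4).\tag{6}$$

### B. Equilibrium states and cavity functions

We now measure lengths in units of $d$. The activity is $z=\exp\mu$, and $P(\mu;e)$ is the grand-canonical pressure divided by $k_BT$. For unit hard spheres we write $P_{\rm HS}(\mu)$.

We call $e\ge0$ *admissible* if it vanishes for $r<3/4$, equals one for $r\ge5/4$, and has total variation at most 2. This convex class includes shallow square wells, which are needed in Sec. III C. We put $J=[3/4,5/4]$ and

$$m_k=\int(r-1)^k\,de(r),\qquad M_4=\int(r-1)^4\,|de(r)|.\tag{7}$$

The letter $C$ denotes constants that depend only on an upper bound for $\mu$.

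The limit $P$ exists and is convex in $\mu$ [9]. It is independent of the boundary conditions, uniformly. Indeed, interactions across the boundary of a cube of side $L$ raise the partition function by at most a factor $\exp(CL^2)$, and emptying a boundary layer gives a lower bound.

By a *state* we mean either the grand-canonical ensemble in a periodic cube with $L\ge10$, or a translation-invariant Gibbs state of the infinite system. A crystal is included after averaging over its position. For a configuration $\mathbf R$, let $\phi(\mathbf x)=\prod_ke(|\mathbf x-\mathbf r_k|)$. Every state obeys the insertion identity

$$\Big\langle\sum_kF(\mathbf r_k,\mathbf R\setminus\mathbf r_k)\Big\rangle=z\int d\mathbf x\,\langle F(\mathbf x,\mathbf R)\phi(\mathbf x)\rangle\tag{8}$$

for all $F\geq0$. Conversely, a distribution that obeys Eq. (8) is a Gibbs state [10].

The cavity functions are

$$Y_n(\mathbf x_1,\ldots,\mathbf x_n)=z^n\langle\phi(\mathbf x_1)\cdots\phi(\mathbf x_n)\rangle.\tag{9}$$

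With $e_{ij}=e(|\mathbf x_i-\mathbf x_j|)$, the $n$-particle density is $Y_n\prod_{i<j}e_{ij}$. In particular $Y_1=\rho$. The hard core limits the number of factors in $\phi$ that differ from one. Bounded variation gives $\int|e(|\mathbf x+\mathbf u|)-e(|\mathbf x|)|\,d\mathbf x\le C|\mathbf u|$. Hence

$$0\le Y_n\le C^n,\qquad|\nabla_iY_n|\le C^n.\tag{10}$$

Let $\bar Y_n$ be the average of $Y_n$ over rigid rotations of its arguments. The central quantity below is

$$h(r)=4\pi r^2\bar Y_2(r).\tag{11}$$

For hard spheres and $r>1$ it equals $4\pi\rho^2r^2g(r)$, where $g$ is the angle-averaged radial distribution function.

Two systems can be joined by the path $e_\lambda=(1-\lambda)e_0+\lambda e_1$. Differentiating the partition function of the periodic cube gives the exact relation

$$\frac{dP_L}{d\lambda}=\frac12\int h_\lambda(r)\,[e_1(r)-e_0(r)]\,dr.\tag{12}$$

Equation (12) also holds for repulsive potentials that are not admissible, and for these $h\le4\pi r^2z^2$. Moving the values of $D$ outside $J$ to the nearest end point thus changes the WCA and harmonic pressures by an amount exponentially small in $1/T$. The same is true of the moments. We may therefore treat both systems as admissible.

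## III. EXPANSION OF THE PRESSURE AROUND HARD SPHERES

### A. Smoothness of the cavity function

To expand Eq. (12) we need bounds on the derivatives of $h$. Smoothness at contact is familiar for the HS fluid [11], but here it is needed uniformly, also in crystals and at coexistence. We show that for every admissible $e$, in every state, and for $r,r'\in J$,

$$|h|+|h'|+|h''|\le C,\qquad|h''(r)-h''(r')|\le C|r-r'|.\tag{13}$$

Replace $e$ by a smooth admissible function in $\phi(\mathbf x_1)$ and $\phi(\mathbf x_2)$ only, leaving the state unchanged. Equation (10) still holds. It suffices to prove Eq. (13) in this case, since the bounds pass to the pointwise limit when the smoothing is removed.

Differentiating Eq. (9) and applying Eq. (8) gives

$$\nabla_1Y_2=\int d\mathbf x_3\,(\nabla_1e_{13})\,e_{23}\,Y_3 .$$

We differentiate in the same way with respect to $\mathbf x_2$ and average over rotations. By translation invariance $\nabla_1\cdot\nabla_2$ is minus the Laplacian in $\mathbf u=\mathbf x_2-\mathbf x_1$. With $r=|\mathbf u|$ this gives

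$$-\frac1r\,(r\bar Y_2)''=I_3+I_4,\tag{14}$$

where

$$I_3=\int d\mathbf x_3\,\nabla_1e_{13}\cdot\nabla_2e_{23}\,\bar Y_3,\qquad I_4=\iint d\mathbf x_3\,d\mathbf x_4\,\nabla_1e_{13}\cdot\nabla_2e_{24}\;e_{23}e_{14}e_{34}\,\bar Y_4 .$$

In view of Eq. (10), it remains to show that $I_3$ and $I_4$ are bounded and Lipschitz on $J$.

In bipolar coordinates $a=|\mathbf x_1-\mathbf x_3|$ and $b=|\mathbf x_2-\mathbf x_3|$,

$$I_3=\frac\pi r\iint de(a)\,de(b)\,(a^2+b^2-r^2)\,\bar Y_3(r,a,b).\tag{15}$$

Triangles with sides in $J$ are uniformly nondegenerate, because $3/4+3/4>5/4$. Their vertices can thus be chosen as smooth functions of the sides, and the claim for $I_3$ follows from Eq. (10).

For $I_4$ we put $\mathbf x_1=0$, $\mathbf x_3=a\mathbf n$, and $\mathbf x_4=\mathbf u+b\mathbf n'$, with unit vectors $\mathbf n$ and $\mathbf n'$:

$$I_4=\iint a^2b^2\,de(a)\,de(b)\iint d\mathbf n\,d\mathbf n'\,(\mathbf n\cdot\mathbf n')\,e(|\mathbf u-a\mathbf n|)\,e(|\mathbf u+b\mathbf n'|)\,e(|\mathbf u-a\mathbf n+b\mathbf n'|)\,\bar Y_4.\tag{16}$$

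This is bounded. A derivative with respect to $\mathbf u$ acts either on $\bar Y_4$, where Eq. (10) applies, or on one of the three factors $e$. The last of these may also be taken smooth, by dominated convergence. For any vector $\mathbf c$,

$$\int d\mathbf n\,\big|e'(|\mathbf c+b\mathbf n|)\big|=\frac{2\pi}{b|\mathbf c|}\int_{||\mathbf c|-b|}^{|\mathbf c|+b}x\,|e'(x)|\,dx\le\frac{C}{|\mathbf c|}.\tag{17}$$

For the first two factors $|\mathbf c|=r\ge3/4$. For the third, $\mathbf c=\mathbf u-a\mathbf n$, and the remaining integral is $\int d\mathbf n/|\mathbf u-a\mathbf n|=4\pi/\max(r,a)$. Thus $I_4$ is Lipschitz, which proves Eq. (13).

### B. Potentials with equal moments

Let $H_\lambda(r)=\int_1^rh_\lambda$. Integration by parts turns the right-hand side of Eq. (12) into $-\frac12\int H_\lambda\,d(e_1-e_0)$. By Eq. (13) we may expand $H_\lambda$ to third order around $r=1$:

$$\frac{dP_L}{d\lambda}=-\frac{h_\lambda(1)}2\Delta m_1-\frac{h'_\lambda(1)}4\Delta m_2-\frac{h''_\lambda(1)}{12}\Delta m_3+O\big(M_4[e_0]+M_4[e_1]\big).\tag{18}$$

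Here $\Delta m_k=m_k[e_1]-m_k[e_0]$, and the remainder is uniform in $L$ and $\lambda$. Integrating over $\lambda$ and letting $L\to\infty$ gives our first result. For any two admissible systems and any $\mu$,

$$\boxed{\;|P(\mu;e_1)-P(\mu;e_0)|\le C\Big(\sum_{k=1}^3|\Delta m_k|+M_4[e_0]+M_4[e_1]\Big).\;}\tag{19}$$

### C. The exact second-order term

Consider nondecreasing admissible factors $e_s$ for which $m_1$, $m_2-s^2$, and $M_4$ are all $o(s^2)$ as $s\to0$. By the Cauchy-Schwarz inequality $m_3=o(s^2)$ as well. The WCA and harmonic systems are of this kind. Define

$$F_s(t)=\frac{P(\mu+ts^2;e_s)-P_{\rm HS}(\mu)}{s^2}.\tag{20}$$

Our second result is that, for all $\mu$ and $t$,

$$\boxed{\;\lim_{s\to0}F_s(t)=\max_\nu\Big[t\rho_\nu-\tfrac14h_\nu'(1)\Big],\;}\tag{21}$$

where $\nu$ runs over the infinite-volume HS states at $\mu$. A maximum over coexisting states is familiar for perturbations of small amplitude [9]. Softening the core is not such a perturbation, but Eq. (19) will let us replace it by one.

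#### 1. Upper bound

Follow the path from hard spheres at $\mu$ to $e_s$ at $\mu+ts^2$, changing $e$ and the chemical potential linearly. Equation (18) gives

$$\frac{dP_L}{d\lambda}=s^2\Big[t\rho-\tfrac14h'(1)\Big]+o(s^2).$$

Choose $L(s)\to\infty$ so fast that the finite-size errors of the two end-point pressures are $o(s^2)$. By the mean-value theorem, $F_s(t)=t\rho-h'(1)/4+o(1)$ for some state on the path.

Take a sequence $s\to0$ that attains $\limsup F_s(t)$. By Eq. (10) and the Arzelà-Ascoli theorem, all the $Y_n$ of these states converge locally uniformly along a subsequence. Their Boltzmann factors converge to the HS step for $r\ne1$. The $n$-particle densities therefore converge boundedly almost everywhere.

A bounded region holds a bounded number of particles. The probability densities of its configurations are thus finite inclusion-exclusion sums of integrals of $n$-particle densities, and they converge in the same way. This defines a translation-invariant limit $\nu$. Dominated convergence carries Eqs. (8) and (9) to the limit, so $\nu$ is a HS state at $\mu$ with $\rho\to\rho_\nu$ and $h\to h_\nu$. The uniform bound on $h''$ gives $h'(1)\to h_\nu'(1)$. Hence $\limsup F_s(t)=t\rho_\nu-h'_\nu(1)/4$ for this $\nu$.

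#### 2. Lower bound

Let $\nu$ now be any infinite-volume HS state at $\mu$. For $0<w\le1/8$ and $|q|\le1/8$, let $\hat e$ equal $0$ for $r<1$, $1-q$ for $1\le r<1+w$, and $1$ beyond. This is a square shoulder if $q>0$ and a square well if $q<0$.

Given the particles outside a large cube, $\nu$ is the HS grand-canonical ensemble inside it. We apply Jensen's inequality there, average over the outside, and divide by the volume. This gives the Gibbs-Bogoliubov bound

$$P(\mu';\hat e)\ge P_{\rm HS}(\mu)+\rho_\nu(\mu'-\mu)+\frac12\ln(1-q)\int_1^{1+w}h_\nu\,dr.\tag{22}$$

Next define $e_{q,w}(r)=\hat e(r/a)$ with $a=1/(1+qw)$. This factor is admissible, and

$$m_1=0,\qquad m_2=qw^2+O(q^2),\qquad|m_3|+M_4=O(|q|w^3).\tag{23}$$

Rescaling lengths gives $P(\mu';e_{q,w})=a^{-3}P(\mu'+3\ln a;\hat e)$. Inserting Eq. (22) and expanding at fixed $t$, we get

$$P(\mu+tqw^2;e_{q,w})-P_{\rm HS}(\mu)\ge qwB_\nu+qw^2\Big[t\rho_\nu-\tfrac14h'_\nu(1)\Big]-O(|q|w^3+q^2),\tag{24}$$

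where $B_\nu=3(P_{\rm HS}-\rho_\nu)-h_\nu(1)/2$.

For $t=0$, Eqs. (19) and (23) show that the left-hand side is $O(|q|w^2+q^2)$. Divide by $|q|w$, let $q\to0$ from either side, and then let $w\to0$. The result is $B_\nu=0$, that is,

$$P_{\rm HS}=\rho_\nu+h_\nu(1)/6.\tag{25}$$

This is the contact theorem, which thus holds in every such state.

Finally, put $q=s^2/w^2$ with $w$ fixed. By Eqs. (19) and (23), the pressures of $e_s$ and $e_{q,w}$ differ by at most $Cws^2+o(s^2)$. Equation (24) then gives

$$\liminf_{s\to0} F_s(t)\ge t\rho_\nu-\tfrac14h_\nu'(1)-O(w).$$

Since $w$ and $\nu$ are arbitrary, this completes the proof of Eq. (21).

## IV. ANALYTICAL DETERMINATION OF THE MELTING LINE

The chemical potential at density $\rho$ minimizes $P(\mu)-\rho\mu$. We identify the melting pressure as the pressure at a fixed reduced density strictly inside the coexistence interval.

### A. Corresponding states

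Suppose system 0 has a density jump from $\rho_l$ to $\rho_s$ at $\mu_0$, and let $c=\min(\rho-\rho_l,\rho_s-\rho)>0$. Then $P_0-\rho\mu$ exceeds its minimum by at least $c|\mu-\mu_0|$. Suppose also that $|P_1-P_0|\le\delta<c/2$ for $|\mu-\mu_0|\le1$. The minimizer of the convex function $P_1-\rho\mu$ must then lie within $2\delta/c$ of $\mu_0$. The two pressures at density $\rho$ consequently differ by $O(\delta/c)$.

Taking system 0 to be hard spheres, Eq. (19) gives $\delta=O(s^2)$. Thus Eq. (1) is exact up to $O(\tau^2)$, provided only that HS freezing is a first-order transition.

A stronger statement follows by taking system 0 to be the harmonic-repulsive system with the same $s$ as the WCA system. By Eq. (5) this means

$$\tau_h=\frac{s}{\sqrt{1-\pi/4}+\sqrt\pi\,s/2}.\tag{26}$$

Equations (6) and (19) now give $\delta=O(s^4)$. Provided the harmonic density jump stays open as $T\to0$, we obtain in ordinary units

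$$\left(\frac{pd^3}{k_BT}\right)_{\rm WCA}=\left(\frac{pd^3}{k_BT}\right)_{\rm harmonic}+O(\tau^4).\tag{27}$$

The harmonic melting line therefore fixes the WCA line through order $\tau^3$. By comparison, matching the cutoff and curvature of the two potentials [4] leaves a difference at order $\tau^2$, as Eqs. (4) and (5) show.

### B. Coexistence pressure

We now make the usual assumption about HS freezing. At the melting point, with reduced pressure $P_m$, every state is taken to be a mixture of one fluid and one crystal, the latter in arbitrary orientations, and $\rho_l<\rho_s$. This is well supported by simulations but is not proved here. Nothing is assumed about the soft system.

For each HS phase $i=l,s$ define

$$Z_i=\frac{P_m}{\rho_i},\qquad\kappa_i=2+\frac{g_i'(1^+)}{g_i(1^+)},\qquad A_i=\frac{h_i'(1)}{4\rho_i}=\frac32(Z_i-1)\kappa_i,\tag{28}$$

where the last equality uses Eq. (25). Since $h$ does not depend on the orientation of the crystal, Eq. (21) becomes

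$$F_s(t)\to F(t)=\max\{\rho_l(t-A_l),\ \rho_s(t-A_s)\}.$$

For $\rho_l<\rho<\rho_s$, the function $F(t)-\rho t$ has a unique minimum at the crossing point $t_*=(\rho_sA_s-\rho_lA_l)/(\rho_s-\rho_l)$. The $F_s$ are convex, so they converge locally uniformly and the minimizers of $F_s(t)-\rho t$ tend to $t_*$. The pressure shift is therefore $s^2F(t_*)+o(s^2)$, with

$$F(t_*)=\frac{A_s-A_l}{\rho_l^{-1}-\rho_s^{-1}}.$$

In ordinary units this reads

$$\boxed{\;p=P_m\frac{k_BT}{d^3}\left[1+Ks^2+o(s^2)\right],\;}\tag{29}$$

$$K=\frac{A_s-A_l}{Z_l-Z_s}=-\frac32\kappa_l+\frac32\,\frac{Z_s-1}{Z_l-Z_s}\,(\kappa_s-\kappa_l).\tag{30}$$

The constant $K$ is a property of hard spheres alone. For the WCA system, $p_\bullet=P_mk_BT/r_c^3$, and Eq. (4) gives the main result of this paper,

$$\boxed{\;\frac p{p_\bullet}=1+\frac{\sqrt\pi}4\tau+\left[\frac{\pi-7}{24}+\frac{4-\pi}{144}K\right]\tau^2+o(\tau^2).\;}\tag{31}$$

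For the harmonic-repulsive system, with $p_\bullet=P_mk_BT/\sigma^3$, Eq. (5) gives

$$\frac p{p_\bullet}=1+\frac{3\sqrt\pi}2\tau_h+\left[\frac{3\pi}2+\frac{4-\pi}4K\right]\tau_h^2+o(\tau_h^2).\tag{32}$$

Equation (30) shows what the classical criteria omit. The BH criterion amounts to $K=0$. The AWC criterion with the exact fluid cavity function requires $H(d_{\rm AWC})=\overline{H(D)}$, so that $d_{\rm AWC}\simeq d(1+\kappa_ls^2/2)$. It reproduces only the first term of Eq. (30), and it is correct at this order if and only if $\kappa_s=\kappa_l$.

### C. Coexistence densities

The densities require a further assumption, which we do not prove: that the expansion may be differentiated term by term within each phase. Equation (21) corresponds to a shift $s^2A_i(\rho)$ of the reduced Helmholtz free energy per particle. The reduced pressure then shifts by $s^2\rho^2\,dA_i/d\rho$. Equating it to Eq. (29) gives

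$$\rho_i(T)\,d^3\simeq\rho_i+s^2\,\frac{KP_m-\rho_i^2\,dA_i/d\rho}{dP_{\rm HS}/d\rho},\tag{33}$$

with the right-hand side evaluated in HS phase $i$ at coexistence. The relative shifts of the two phases need not be equal, whereas a single effective diameter forces them to be.

## V. COMPARING THE PREDICTIONS WITH PUBLISHED DATA

### A. Estimating $K$ from hard-sphere properties

Equation (30) is exact, but the following numerical evaluation is approximate. We use $P_m=11.5646(5)$, $\rho_l=0.93918(1)$, and $\rho_s=1.0375(3)$ from Smallenburg *et al.* [12]. These give $Z_l=12.314$ and $Z_s=11.147$.

For the fluid we use the Verlet-Weis form [6],

$$g(r)=g_{\rm PY}(r/d_w;\eta_w)+\frac{a_w}{r}\,\mathrm{e}^{-b_w(r-1)}\cos[b_w(r-1)],$$

where $g_{\rm PY}$ is the Percus-Yevick solution. At freezing its parameters are $\eta_w=0.4766$, $d_w=0.9896$, $a_w=1.442$, and $b_w=16.06$. Thus $g(1^+)=5.74$, $g'(1^+)=-46.1$, and $\kappa_l\approx-6.0$.

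For the crystal we adapt the sum-rule method of Rascón, Mederos, and Navascués [13]. The distribution of nearest-neighbor distances, $4\pi\rho_sr^2g(r)/12$, is approximated by a Gaussian restricted to $r>1$. Three conditions fix it:

1. It is normalized.
2. Its contact value is $(Z_s-1)/2=5.073$, by Eq. (25).
3. Its mean is $r_0(1+2\ell^2/3)=1.1213$, as for independent vibrations. Here $r_0=1.1088$ is the distance between neighboring lattice sites and $\ell\approx0.13$ is the Lindemann ratio.

The resulting Gaussian has center $1.014$ and width $0.145$, so $\kappa_s\approx0.66$. Equation (30) now gives

$$K\approx9+87=96.\tag{34}$$

A 10% error in the fluid slope would change $K$ by about 12. An error of 0.01 in $\ell$ would change it by about 4. The term omitted by the AWC criterion is about ten times the term it retains.

### B. Coexistence pressure and densities

With Eq. (34), the WCA melting line is

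$$p\approx p_\bullet\,(1+0.4431\,\tau+0.41\,\tau^2).\tag{35}$$

The $\tau^2$ coefficients of the BH and AWC theories are $-0.16$ and about $-0.11$. Both have the wrong sign, so dropping them improves the prediction. At low temperatures this explains the observation in Ref. [3] that Eq. (1) outperforms these theories.

For harmonic repulsions, Eq. (32) predicts a $\tau_h^2$ coefficient of about 25. The empirical fit of Ref. [4] gave 24.

Table I tests Eq. (29) against simulations of three potentials. It includes the pseudo-hard-sphere (PHS) model, a cut-and-shifted Mie 50-49 potential designed to mimic hard spheres.

**TABLE I.** Published melting pressures for the WCA [3], harmonic [4], and PHS [14] systems, and the percentage errors of four predictions. Here $r_c$ is the cutoff, and $K_{\rm eff}$ is the value of $K$ that reproduces each data point. "Iso" is the closed-form isomorph prediction [4]. All predictions use $P_m=11.5646$, and the last column uses $K=96$. The values of $d$ and $s^2$ follow from Eq. (3) by series expansion or quadrature.

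| System | $k_BT/\varepsilon$ | $d/r_c$ | $10^4s^2$ | $pd^3/k_BT$ | $K_{\rm eff}$ | Eq. (1) | BH | Iso | Eq. (29) |
|---|---|---|---|---|---|---|---|---|---|
| WCA | 0.002 | 0.99358 | 0.109 | 11.574(2) | 72(17) | −0.05 | −0.08 | +0.92 | +0.03 |
| WCA | 0.02 | 0.98083 | 0.911 | 11.673(3) | 102(3) | −0.66 | −0.92 | +2.3 | −0.06 |
| WCA | 0.2 | 0.94783 | 5.81 | 12.354(2) | 117 | −4.5 | −6.4 | +3.4 | −1.2 |
| WCA | 2 | 0.88050 | 23.5 | 15.354(3) | 139 | −16 | −25 | −0.3 | −7.7 |
| Harmonic | 0.002 | 0.96037 | 4.65 | 12.206(9) | 119(2) | | −5.3 | −1.1 | −1.0 |
| PHS | 1.5 | 0.97981 | 0.646 | 11.64(1) | 105(13) | | −0.68 | | −0.06 |

No soft-sphere data enter the last column. It is the most accurate in every row except $k_BT=2\varepsilon$. There the isomorph formula is better, possibly through the cancellation of errors discussed in Ref. [4]. For the PHS model Eq. (29) predicts $p\sigma^3/k_BT=11.64$, against the simulated $11.65(1)$. The small excess of this model over hard spheres is thus accounted for by its softness.

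At the lowest temperatures $K_{\rm eff}$ is sensitive to small systematic errors. An offset of 0.03% in the pressure would account for the low first entry, so that row does not discriminate between Eqs. (1) and (29). Moreover, Ref. [4] quotes a pressure at $k_BT=0.02\varepsilon$ that is 0.16% above the one used here. It would give $K_{\rm eff}=121$, and errors of −0.8% for Eq. (1) and −0.2% for Eq. (29).

Equation (27) can be tested without knowing $K$. Interpolating the WCA values of $K_{\rm eff}$ linearly in $s$ predicts the harmonic pressure $0.02751\,\varepsilon/\sigma^3$. This is 0.2% below the simulated $0.02756(2)\,\varepsilon/\sigma^3$.

The densities show the same correspondence. For the WCA system at $k_BT=0.2\varepsilon$, the quantity $[\rho_i(T)d^3/\rho_i-1]/s^2$ is 44 in the fluid and 24 in the crystal. For the harmonic system it is 45 and 24.

## VI. OUTLOOK

The first correction to the BH melting pressure is proportional to the variance of the diameter distribution. Its coefficient is the same for all the steep repulsions considered in Sec. III C. It is dominated by the difference between fluid and crystal structure at contact, which is why criteria based on the fluid alone miss most of it.

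Some questions remain. The constants in Eq. (19) grow rapidly with the activity, so they establish orders of convergence without giving useful error bars. We have shown that the remainder in Eq. (31) is $o(\tau^2)$, but not that it is $O(\tau^3)$, and Eq. (33) rests on an additional assumption. Finally, $K$ has only been estimated to within 10–15%. Two bulk HS simulations measuring the contact slopes at freezing and at melting would determine it accurately.
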